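\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\slk}{sl}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Convexity and the link type of shortest Reeb orbits]{Convexity, symmetry and the link type\\ of shortest Reeb orbits}
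\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53D10, 37J46, 57K33}
\keywords{Closed Reeb orbits, convexity, lens spaces, Hopf links, global surfaces of section}

\begin{abstract}
We determine the link type of the shortest closed orbits, in any positive homotopy class, of a strictly convex contact form on a three-dimensional lens space: they are isotopic to fibers of a linear Seifert fibration. As a consequence, the systoles of every centrally symmetric strictly convex domain in $\R^4$ form a Hopf link. Moreover, for $1\leq q\leq p/2$, every strictly convex Reeb flow on $L(p,q)$ has a rational disk-like global surface of section whose binding is elliptic and underlies a shortest orbit in a given homotopy class. Without any symmetry, we show that two systoles always have odd linking number.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

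This work is about the topology of the shortest closed Reeb orbits on convex hypersurfaces with symmetry. We ask how these orbits are knotted, how they link each other, and whether they bound global surfaces of section.

Hofer, Wysocki and Zehnder \cite{HWZ} proved that the Reeb flow on the boundary of a strictly convex domain in $\R^4$ has a disk-like global surface of section. They asked whether its boundary can be taken to be a \emph{systole}, that is, a closed orbit of least action. By a theorem of Hryniewicz \cite{Hr}, a simple orbit bounds such a disk exactly when it is unknotted with self-linking number $-1$. Using Floer theory, Abbondandolo, Edtmair and Kang \cite{AEK} showed that every systole has this property. Two problems are left open by their theorem.

The first is to describe the \emph{link} formed by several systoles. The expected answer is a Hopf link, meaning a link transversely isotopic to a union of Hopf fibers. Chaidez and Tanny \cite{CT} recently proved this for domains invariant under the quaternion group, by passing to reversible Finsler metrics on $\R P^2$. For domains that are only centrally symmetric, they gave a new proof of the statement about a single systole.

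The second is the question of Hofer, Wysocki and Zehnder on lens spaces: what is the knot type of a shortest orbit in a given homotopy class, and does it bound a rational disk-like global surface of section? Sections of this kind were found for dynamically convex forms on $\R P^3$ by Hryniewicz and Salom\~ao \cite{HS}, on $L(p,1)$ by Schneider \cite{Sc}, and, in the non-degenerate case, on $L(p,p-1)$ by Shibata \cite{Sh}. All these results use holomorphic curves. We know of no such result for the other lens spaces, even for convex forms and with no condition on the action.

Our starting point is an idea of Abreu and Macarini \cite{AM}. A non-contractible orbit on a lens space lifts to an arc whose endpoints differ by a unitary map $g$. Convexity lets one compare the linearized flow along this arc with the unitary path from the identity to $g$. When the homotopy class is \emph{positive}, the comparison is strong enough to make every orbit of least index elliptic. We show that this comparison has a non-linear counterpart, which holds for the difference of any two shortest orbits. It allows us to deform all the shortest orbits at once, with no crossings, to orbits of the unitary path.

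This solves the first problem for every domain with a non-trivial scalar symmetry, and it determines the knot types in the second problem for every positive class. Remark \ref{rmk:limits} lists the cases that we do not reach.

\subsection{Main results}

Let $\Z_p$, $p\geq 2$, act freely on $S^{2n-1}\subset\C^n$ by diagonal unitary maps, and let $L$ be the quotient with its standard contact structure. A contact form $\alpha$ on $L$ corresponds to a $\Z_p$-invariant Hamiltonian $H:\C^n\to\R$ which is positively homogeneous of degree two, and smooth and positive away from the origin. The lift of the Reeb flow is the flow of $H$ on $H^{-1}(1)$. We call $\alpha$, and the domain $\{H\leq 1\}$, \emph{strictly convex} if $\Hess H$ is positive definite away from the origin.

The deck transformation of a class $a\in\pi_1(L)$ can be written as
\[
g=\operatorname{diag}\big(e^{2\pi i\ell^a_1/p},\dots,e^{2\pi i\ell^a_n/p}\big),\qquad -p/2<\ell^a_j\leq p/2 .
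\]
Following \cite{AM}, we say that $a$ is \emph{positive} if $\ell^a_j>0$ for every $j$. In this case we set
\[
\theta_j=2\pi\ell_j^a/p\in(0,\pi],\qquad R_t=\operatorname{diag}(e^{i\theta_1t},\dots,e^{i\theta_nt}),
\]
so that $R_1=g$. The flow $R_t$ induces a circle action on $L$. We refer to its orbits, in $L$ or in the sphere, as \emph{$a$-fibers}.

Let $T_a$ be the least period of a closed Reeb orbit, simple or not, with homotopy class $a$. Orbits with class $a$ and period $T_a$ will be called \emph{$a$-minimal}, and $\Lambda_a\subset L$ denotes their union.

\begin{theorem}\label{thm:main}
Let $\alpha$ be a strictly convex contact form on $L$ and $a$ a positive class. Then there is a continuous family of embeddings $\phi_r:\Lambda_a\to L$, $r\in[0,1]$, such that $\phi_0$ is the inclusion and $\phi_1$ conjugates the Reeb flow at time $tT_a$ to $R_t$. The family is a smooth isotopy on every finite union of orbits. Every $a$-minimal orbit is elliptic.
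\end{theorem}

The ellipticity is essentially contained in \cite{AM}; see also \cite{Ar,DDE}. We include a short proof because it shows how our inequality extends the one used there. In dimension three we obtain the transverse link type.

\begin{theorem}\label{thm:link}
Assume in addition that $n=2$. Let $\mathcal L\subset\Lambda_a$ be a finite union of orbits and $\widetilde{\mathcal L}\subset S^3$ its preimage. Then $\widetilde{\mathcal L}$ is $\Z_p$-equivariantly isotopic to a union of $a$-fibers, and each component has the same self-linking number as the corresponding fiber. Moreover, $\widetilde{\mathcal L}$ is transversely isotopic in $S^3$ to this union of fibers.
\end{theorem}

The first consequence concerns the link problem. The quaternion group contains $-1$, so the case $p=2$ contains the theorem of Chaidez and Tanny.

\begin{corollary}\label{cor:hopf}
Let $K\subset\C^2$ be a strictly convex domain invariant under multiplication by $e^{2\pi i/p}$ for some $p\geq 2$; for instance, $K=-K$. Then every finite union of systoles of $\partial K$ is a Hopf link. In particular, every systole bounds a disk-like global surface of section which each of the other systoles crosses exactly once.
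\end{corollary}

The second consequence concerns lens spaces. We write $L(p,q)$ for the quotient of $S^3$ by $\operatorname{diag}(e^{2\pi i/p},e^{2\pi iq/p})$.

\begin{corollary}\label{cor:section}
Let $\alpha$ be a strictly convex contact form on $L(p,q)$ with $1\leq q\leq p/2$, and let $a$ be the class with weights $(1,q)$. Then the simple orbit underlying any $a$-minimal orbit is elliptic. It is the binding of a rational open book whose pages are disk-like global surfaces of section.
\end{corollary}

Exchanging the coordinates, we also cover the case where the inverse of $q$ modulo $p$ lies in $[1,p/2]$. No non-degeneracy is assumed.

Finally, part of the argument survives when there is no symmetry at all.

\begin{theorem}\label{thm:odd}
Any two distinct systoles on the boundary of a strictly convex domain in $\R^4$ have odd linking number.
\end{theorem}

\begin{remark}\label{rmk:limits}
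We do not know whether the linking number in Theorem \ref{thm:odd} is always one. Our method also says nothing about classes that are not positive. Thus Corollary \ref{cor:section} misses the lens spaces for which both $q$ and its inverse modulo $p$ lie in $(p/2,p)$, such as $L(8,5)$.
\end{remark}

\subsection{Organization of the paper}

Section \ref{sec:prelim} contains the dual action principle for twisted loops and the facts from index theory that we need. Theorem \ref{thm:main} is proved in Section \ref{sec:main} and Theorem \ref{thm:link} in Section \ref{sec:link}. The two corollaries are deduced in Section \ref{sec:cor}. Section \ref{sec:odd} is devoted to Theorem \ref{thm:odd}.

\subsection{Conventions}

We use $\la z,w\ra=\re\sum_j z_j\bar w_j$ and $\om(z,w)=\la iz,w\ra$, so that Hamilton's equation is $\dot y=i\nabla H(y)$. Star-shaped hypersurfaces are identified with the unit sphere by radial projection. The Legendre transform of $H$ is $H^*$. Recall that $\nabla H$ is Lipschitz and strictly monotone with inverse $\nabla H^*$, and that
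\begin{equation}\label{eq:euler}
H^*(\nabla H(y))=H(y)=\tfrac12\la\nabla H(y),y\ra .
\end{equation}
The Conley--Zehnder index $\mu$ is extended lower semicontinuously to degenerate paths. It is normalized so that $t\mapsto e^{i\theta t}$, $t\in[0,1]$, has index $1$ for $0<\theta<2\pi$.

\section{The dual action principle and index theory}\label{sec:prelim}

\subsection{Twisted loops}

Fix a positive class $a$. A map $u:\R\to\C^n$ is \emph{twisted} if $u(t+1)=gu(t)$. Let $\E$ be the Hilbert space of twisted maps in $L^2_{\rm loc}$. Integrals with no limits are taken over an interval of length one.

Since $g-1$ is invertible, each $u\in\E$ has a unique twisted primitive $z=\G u$ with $\dot z=iu$. The operator $\G$ is compact and self-adjoint, with eigenvalues $(\theta_j+2\pi m)^{-1}$, $m\in\Z$. Define
\[
q(u,w)=\tfrac12\int\la u,\G w\ra,\qquad q(u)=q(u,u),\qquad \Psi(u)=\int H^*(u)-q(u).
\]
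The following is Clarke's principle \cite{Cl,Ek} in the twisted setting.

\begin{lemma}\label{lem:clarke}
The period $T_a$ is positive and attained. Rescale $H$ so that $T_a=1$, and let $\M$ be the set of twisted solutions of $\dot y=i\nabla H(y)$, including $y=0$. Then $\Psi\geq0$, and $\Psi(u)=0$ if and only if $u=\nabla H(y)$ for some $y\in\M$.
\end{lemma}

\begin{proof}
The form $q$ is weakly continuous and takes positive values. Hence it attains a maximum $\lambda>0$ on $\{\int H^*(u)\leq1\}$. A maximizer $u$ satisfies $\G u=\lambda\nabla H^*(u)$. Therefore $y(t)=(\G u)(\lambda t)$ is a non-zero orbit with $y(t+1/\lambda)=gy(t)$.

Conversely, if $y$ is a non-zero orbit with $y(t+T)=gy(t)$, then $u(t)=T\nabla H(y(Tt))$ satisfies $q(u)=T^{-1}\int H^*(u)$, by \eqref{eq:euler}. So $T_a=1/\lambda$. When $T_a=1$ this gives $\Psi\geq0$, and $\Psi(\nabla H(y))=0$ for $y\in\M$. Finally, a zero of $\Psi$ is a critical point, so that $\nabla H^*(u)=\G u$ and $\G u\in\M$.
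\end{proof}

From now on $T_a=1$. The set $\M$ is invariant under time shifts, positive scalings and the group $\Z_p$. Its non-zero elements are, up to scaling, the lifts of the $a$-minimal orbits.

\subsection{Linear systems}

Let $A(t)$ be a smooth path of positive definite symmetric real matrices with $A(t+1)=gA(t)g^{-1}$. Denote by $V_A$ the space of twisted solutions of $\dot w=iA(t)w$, and put
\[
Q_A(u)=\tfrac12\int\la A^{-1}u,u\ra-q(u),\qquad B_A=A^{1/2}\G A^{1/2}.
\]
The kernel of $Q_A$ is $\{Aw:\ w\in V_A\}$, and it is isomorphic to $\ker(1-B_A)$. We say that $A$ is \emph{minimizing} if $Q_A\geq0$ or, equivalently, if $B_A\leq1$.

Let $y\in\M\setminus\{0\}$ and $A(t)=\Hess H(y(t))$. Then $2Q_A$ is the second variation of $\Psi$ at the minimum $\nabla H(y)$ in bounded directions, so $A$ is minimizing. Moreover $y,\dot y\in V_A$.

We will use the monotonicity of the index; see \cite[Theorem 2.2]{GM}. If two symplectic paths start at the identity and solve $\dot\Gamma_k=iS_k\Gamma_k$ with $S_1(t)\geq S_2(t)$, then $\mu(\Gamma_1)\geq\mu(\Gamma_2)$. As in \cite{AM}, we apply it to the linearized flow corrected by the unitary path.

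\begin{lemma}\label{lem:index}
Let $A$ be minimizing and let $\Phi$ be the fundamental solution of $\dot w=iAw$. Then the path $R_{-t}\Phi(t)$, $t\in[0,1]$, has index $-n$.
\end{lemma}

\begin{proof}
For $\nu\in[0,1]$, let $\Phi_\nu$ be the fundamental solution for $\nu A$ and let $\Gamma_\nu=R_{-t}\Phi_\nu$. Suppose that $\Gamma_\nu$ is degenerate for some $0<\nu<1$. Then there is a non-zero $w\in V_{\nu A}$, and $u=\nu Aw$ satisfies
\[
Q_A(u)=\tfrac12(1-\nu^{-1})\int\la A^{-1}u,u\ra<0,
\]
a contradiction. The path $\Gamma_0=R_{-t}$ is also non-degenerate, so $\mu(\Gamma_\nu)=\mu(\Gamma_0)=-n$ for all $\nu<1$. Lower semicontinuity gives $\mu(\Gamma_1)\leq-n$. The generator of $\Gamma_\nu$ increases with $\nu$, so monotonicity gives $\mu(\Gamma_1)\geq -n$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Idea of the proof}

For a twisted loop $\Delta$ and $r\in[0,1]$, define
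\begin{equation}\label{eq:Theta}
\widehat\Delta=\int R_{-t}\Delta(t)\,dt,\qquad (\Theta_r\Delta)(t)=(1-r)\Delta(t)+rR_t\widehat\Delta .
\end{equation}
The operator $\Theta_r$ is linear, and it commutes with time shifts and with $\Z_p$. The loop $\Theta_1\Delta$ is an orbit of $R_t$. We will deform each $y\in\M$ along $\Theta_r y$. A crossing during this deformation is a zero of $\Theta_r\Delta$, where $\Delta$ is the difference of two elements of $\M$.

To exclude such zeros, we exchange the velocities of the two orbits on a time interval and use $\Psi\geq0$. This gives a quadratic inequality between any two values of $\Delta$. Exchange arguments of this kind go back to the crossing lemma in Aubry--Mather theory \cite{Ma}. For the dual action functional, orbits are cut and rearranged in \cite{AK,HK}. We then average the inequality against the weight $\sin\pi t$. The positivity of $a$ is precisely what gives the resulting Fourier multipliers the signs that we need.

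\subsection{A two-point inequality}

For $b,c\in\C^n$ set
\begin{equation}\label{eq:D}
D(b,c)=\sum_{j}\frac{2\re\big(e^{-i\theta_j/2}\bar b_jc_j\big)-\cos(\theta_j/2)\big(|b_j|^2+|c_j|^2\big)}{2\sin(\theta_j/2)} .
\end{equation}
Expanding, and using $(e^{i\theta}-1)^{-1}=e^{-i\theta/2}/(2i\sin(\theta/2))$, one finds
\begin{align}
D(b,c)&=\om(b,c)-\tfrac12\sum_j\cot(\theta_j/2)\,|c_j-b_j|^2=D(c,gb),\label{eq:D1}\\
D(b,c)&=\big\la -i(gb-c),\,g(g-1)^{-1}(c-b)\big\ra=\big\la -i(c-b),\,(g-1)^{-1}(gb-c)\big\ra .\label{eq:D2}
\end{align}

\begin{lemma}\label{lem:arc}
Let $y$ be any non-zero solution of $\dot y=i\nabla H(y)$, not necessarily twisted, and let $s<t\leq s+1$. Then $D(y(s),y(t))\geq0$. Equality implies that $t=s+1$ and $y\in\M$.

If $A$ is minimizing, then $D(w(s),w(t))\geq0$ for every solution $w$ of $\dot w=iAw$.
\end{lemma}

\begin{proof}
Let $u\in\E$ be equal to $\nabla H(y)$ on $[s,t]$ and to zero on $(t,s+1)$. Put $b=y(s)$ and $c=y(t)$. On $[s,t]$ we have $\G u=y+\kappa$, where the constant $\kappa$ is determined by $c+\kappa=g(b+\kappa)$. By \eqref{eq:euler} and \eqref{eq:D2},
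\[
2\Psi(u)=-\int_s^t\la u,\kappa\ra=\big\la-i(c-b),(g-1)^{-1}(gb-c)\big\ra=D(b,c).
\]
So $D(b,c)\geq0$. If equality holds, then $u=\nabla H(y')$ for some non-zero $y'\in\M$. Such a $u$ vanishes nowhere, so $t=s+1$, and $y=y'$ because $\nabla H$ is injective. The same computation with $Q_A$ in place of $\Psi$ proves the last assertion.
\end{proof}

We call a twisted $C^1$ loop $\Delta$ \emph{admissible} if
\[
\om(\Delta(t),\dot\Delta(t))>0\quad\text{for all } t,\qquad D(\Delta(s),\Delta(t))\geq0\quad\text{whenever } s\leq t\leq s+1 .
\]

\begin{proposition}\label{prop:admissible}
The following loops are admissible:
\begin{enumerate}
\item the difference of two distinct elements of $\M$;
\item every non-zero element of $V_A$, when $A$ is minimizing.
\end{enumerate}
\end{proposition}

\begin{proof}
In the second case $\om(\Delta,\dot\Delta)=\la\Delta,A\Delta\ra>0$, and Lemma \ref{lem:arc} gives the other inequality.

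In the first case write $\Delta=y-y'$, $u=\nabla H(y)$, $u'=\nabla H(y')$ and $\delta=u-u'$. By uniqueness of solutions, $\Delta$ has no zeros. Hence $\om(\Delta,\dot\Delta)=\la\Delta,\delta\ra>0$, by the strict monotonicity of $\nabla H$.

Split $\delta=\delta_1+\delta_2$, with $\delta_1$ supported in $[s,t]+\Z$ and $\delta_2$ supported in the complement. At each time, the values of $u'+\delta_1$ and $u'+\delta_2$ are those of $u$ and $u'$ in some order. So the sum of the integrals of $H^*$ is the same for the two pairs. Since $\Psi(u)=\Psi(u')=0$, we obtain
\begin{equation}\label{eq:exchange}
0\leq\Psi(u'+\delta_1)+\Psi(u'+\delta_2)=q(\delta)-q(\delta_1)-q(\delta_2)=2q(\delta_1,\delta_2).
\end{equation}
Put $b=\Delta(s)$ and $c=\Delta(t)$. On $[t,s+1]$ the loop $\G\delta_1$ is constant, equal to $g(g-1)^{-1}(c-b)$. Also, $\int_t^{s+1}\delta_2=-i(gb-c)$. By \eqref{eq:D2}, the right-hand side of \eqref{eq:exchange} equals $D(b,c)$.
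\end{proof}

\subsection{Averaging}

The next proposition is the heart of the paper.

\begin{proposition}\label{prop:nonzero}
If $\Delta$ is admissible, then $(\Theta_r\Delta)(t)\neq0$ for all $r\in[0,1]$ and $t\in\R$.
\end{proposition}

\begin{proof}
Admissibility is preserved by time shifts, so we may take $t=0$. The case $r=0$ is clear. Define
\[
N(s)=\int_0^1\sin(\pi t)\,D(\Delta(s),\Delta(s+t))\,dt\geq0 .
\]
This function is $1$-periodic. By \eqref{eq:D1},
\[
D(\Delta(s),\Delta(s+t))=t\,\om(\Delta(s),\dot\Delta(s))+o(t),
\]
so in fact $N(s)>0$ for every $s$.

Write $\Delta_j(t)=e^{i\theta_jt}f_j(t)$, where $f_j(t)=\sum_mf_{j,m}e^{2\pi imt}$ is $1$-periodic. Then $\widehat\Delta_j=f_{j,0}$. Consider the kernels
\[
k_j(t)=\sin(\pi t)\,e^{i\theta_j(t-1/2)},\qquad k_{j,m}=\int_0^1k_j(t)e^{2\pi imt}\,dt .
\]
If $\theta_j<\pi$, then
\[
k_{j,m}=\frac{2\pi\cos(\theta_j/2)}{\pi^2-(\theta_j+2\pi m)^2}.
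\]
If $\theta_j=\pi$, then $k_j(t)=(1-e^{2\pi it})/2$, so that $k_{j,0}=1/2$, $k_{j,-1}=-1/2$ and the other coefficients vanish. In both cases the coefficients are real and summable, and
\begin{equation}\label{eq:signs}
k_{j,m}\leq0\quad\text{for } m\neq0,\qquad \sum_mk_{j,m}=k_j(0)=0 .
\end{equation}

Since $a$ is positive, $\cos(\theta_j/2)\geq0$. Thus we can discard the terms with this factor in \eqref{eq:D}. With $\sigma_j=1/\sin(\theta_j/2)>0$, we get
\[
N(s)\leq\sum_j\sigma_j\re\Big(\overline{f_j(s)}\sum_mk_{j,m}f_{j,m}e^{2\pi ims}\Big).
\]
In particular,
\begin{equation}\label{eq:N}
N(0)\leq\sum_{j,m}\sigma_jk_{j,m}\re\big(\overline{f_j(0)}f_{j,m}\big),\qquad \int N\leq\sum_{j,m}\sigma_jk_{j,m}|f_{j,m}|^2 .
\end{equation}

If $\widehat\Delta=0$, then \eqref{eq:signs} and the second inequality give $\int N\leq0$, which is false. This settles the case $r=1$.

Suppose now that $(\Theta_r\Delta)(0)=0$ with $0<r<1$. Then $f_j(0)=-\lambda f_{j,0}$ for every $j$, where $\lambda=r/(1-r)>0$. Combining \eqref{eq:N} with \eqref{eq:signs}, we arrive at
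\begin{align*}
0<\frac2\lambda N(0)+\int N&\leq\sum_{j,m}\sigma_jk_{j,m}\Big(|f_{j,m}|^2-2\re\big(\overline{f_{j,0}}f_{j,m}\big)\Big)\\
&=\sum_{j,m}\sigma_jk_{j,m}\,|f_{j,m}-f_{j,0}|^2\leq0 .
\end{align*}
The equality uses $\sum_mk_{j,m}=0$, and the last inequality holds because the terms with $m=0$ vanish. This contradiction finishes the proof.
\end{proof}

\subsection{Proof of the theorem}

Let $\widetilde\Lambda_a$ be the preimage of $\Lambda_a$ in $H^{-1}(1)$. It is compact, and each of its points is $y(0)$ for a unique $y\in\M$. By Propositions \ref{prop:admissible} and \ref{prop:nonzero}, applied to $y-0$, the formula
\[
\widetilde\phi_r(y(0))=\frac{(\Theta_ry)(0)}{|(\Theta_ry)(0)|}
\]
defines a continuous family of $\Z_p$-equivariant maps $\widetilde\Lambda_a\to S^{2n-1}$.

Suppose that $\widetilde\phi_r(y(0))=\widetilde\phi_r(y'(0))$. Then $\Theta_r(y-cy')$ vanishes at time zero for some $c>0$. Since $cy'\in\M$, the same propositions give $y=cy'$, and $c=1$ because both orbits have energy one. So each $\widetilde\phi_r$ is an embedding, and it descends to an embedding $\phi_r:\Lambda_a\to L$. Clearly $\phi_0$ is the inclusion and $\widetilde\phi_1(y(t))=R_t\widetilde\phi_1(y(0))$.

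Now fix $y$ and let $A=\Hess H(y)$. Every non-zero real combination of $y$ and $\dot y$ lies in $V_A$ and is therefore admissible. Hence $\Theta_ry$ and its derivative $\Theta_r\dot y$ are linearly independent at all times. This means that $\widetilde\phi_r$ is an immersion on each orbit. So $\phi_r$ is a smooth isotopy on finite unions of orbits.

It remains to prove the ellipticity. Let $\Phi$ be the fundamental solution for $A$ and put $M=g^{-1}\Phi(1)$. We must show that the spectrum of $M$ lies on the unit circle. By Lemma \ref{lem:arc} and \eqref{eq:D1}, and since $\cot(\theta_j/2)\geq0$,
\[
0\leq D(w,\Phi(1)w)=D(\Phi(1)w,gw)\leq\om(Mw,w)\qquad\text{for all } w\in\C^n .
\]
The stable subspace of $M$ is invariant and isotropic, so the semi-definite form $\om(Mw,w)$ vanishes on it. The subspace therefore lies in the kernel of this form, which is $\ker(M-M^{-1})$. This forces it to be zero. Since $M$ is symplectic, it is elliptic. \qed

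\section{Proof of Theorem \ref{thm:link}}\label{sec:link}

Let $n=2$. The equivariant isotopy is given by Theorem \ref{thm:main}. It need not be an isotopy through transverse links, so we compute the self-linking numbers by carrying a framing along it.

Fix $y\in\M$ with $H(y)=1$. The plane $F(t)=\spn\{y(t),\dot y(t)\}$ is symplectic, since $\om(y,\dot y)=2$. Its symplectic complement $\xi(t)$ is the contact plane.

\begin{lemma}\label{lem:jacobi}
There is a minimizing $A$ such that $V_A$ contains $y$, $\dot y$ and a nowhere vanishing section $\Delta$ of $\xi$.
\end{lemma}

\begin{proof}
Let $P(t)$ be the orthogonal projection with kernel $F(t)$, and set
\[
A_\rho=\Hess H(y)+\rho P,\qquad \rho\geq0 .
\]
Both $y$ and $\dot y$ lie in $V_{A_\rho}$ for every $\rho$. Hence the flow of $A_\rho$ preserves $F$ and $\xi$, and $V_{A_\rho}=\spn\{y,\dot y\}\oplus W_\rho$, where $W_\rho$ consists of sections of $\xi$.

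In a twisted symplectic frame of $\xi$, the flow on $\xi$ is a planar Hamiltonian system with coefficient $S(t)+\rho P(t)|_\xi$. The form $P|_\xi$ is positive definite. By monotonicity, the index of this system on $[0,1]$ tends to infinity with $\rho$. So the system is degenerate for some $\rho$, and there is a least $\rho_*\geq0$ with $W_{\rho_*}\neq0$.

For $\rho<\rho_*$, the eigenvalue $1$ of $B_{A_\rho}$ has multiplicity exactly two. We have $B_{A_0}\leq1$, and the positive eigenvalues depend continuously on $\rho$. Hence no eigenvalue crosses $1$ for $\rho<\rho_*$, and $B_{A_{\rho_*}}\leq1$. Take $A=A_{\rho_*}$ and any non-zero $\Delta\in W_{\rho_*}$.
\end{proof}

\begin{lemma}\label{lem:winding}
Over the interval $[0,p]$, the section $\Delta$ winds $\ell_1^a+\ell_2^a$ times with respect to a global trivialization of the contact structure of $S^3$.
\end{lemma}

\begin{proof}
Choose a twisted section $\Delta'$ of $\xi$ with $\om(\Delta,\Delta')=1$, and let $E(t)$ be the symplectic frame $(y,\dot y/2,\Delta,\Delta')$. Then $U(t)=R_{-t}E(t)$, $t\in[0,1]$, is a loop of symplectic frames. Let $m$ be its Maslov index.

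The fundamental solution $\Phi$ for $A$ preserves the first three vectors of the frame, and it preserves $\xi$. Therefore
\[
R_{-t}\Phi(t)=U(t)\,\big(I_2\oplus S(t)\big)\,U(0)^{-1},
\]
where $S(t)$ is a path of unipotent triangular $2\times2$ matrices. We have $\mu(I_2)=-1$ and $\mu(S)\in\{-1,0\}$. Lemma \ref{lem:index} gives $-2=2m-1+\mu(S)$, and so $m=0$. It follows that the loop $E|_{[0,p]}$ has the Maslov index of $R_t|_{[0,p]}$, namely $\ell_1^a+\ell_2^a$.

A global frame of the contact structure, together with $z$ and $i\nabla H(z)/2$, gives a symplectic frame of $\C^2$ defined on all of $H^{-1}(1)$. This sphere is simply connected, so that frame has Maslov index zero along $y$. The difference between the two Maslov indices is the winding number of $\Delta$.
\end{proof}

Let $\ga\subset S^3$ be the knot traced by $y$, and suppose that $y|_{[0,p]}$ covers it $k$ times. Let $\ga^\Delta$ be the closed curve obtained by pushing $y|_{[0,p]}$ slightly in the direction of $\Delta$. By Lemma \ref{lem:winding} and the definition of the self-linking number,
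\begin{equation}\label{eq:sl}
\lk(\ga,\ga^\Delta)=\ell_1^a+\ell_2^a+k\,\slk(\ga).
\end{equation}

All non-zero elements of $\spn\{y,\dot y,\Delta\}$ are admissible. By Proposition \ref{prop:nonzero}, the vectors $\Theta_ry$, $\Theta_r\dot y$ and $\Theta_r\Delta$ are linearly independent at all times and for all $r$. So $\Theta_r\Delta$ defines a nowhere vanishing normal field along the $k$-fold cover of the knot $\widetilde\phi_r(\ga)$. Consequently, the linking number of this knot with its push-off does not depend on $r$.

At $r=1$ the curve is $R_t\widehat y$ and the normal field is $R_t\widehat\Delta$. The curve is an orbit of the quadratic Hamiltonian $\frac12\sum_j\theta_j|z_j|^2$. After projection to the contact plane of the corresponding ellipsoid, the normal field can be completed to a frame of the form $R_tE_0$, with $E_0$ constant. Hence its winding number is again $\ell_1^a+\ell_2^a$. So \eqref{eq:sl} holds for the fiber $\widetilde\phi_1(\ga)$, with the same left-hand side and the same $k$. We conclude that $\slk(\widetilde\phi_1(\ga))=\slk(\ga)$.

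For the last assertion we use a theorem of Etnyre and Van Horn-Morris \cite{EV}. In the tight three-sphere, a fibered transverse link whose self-linking number is minus the Euler characteristic of the fiber supports the contact structure, and it is determined up to transverse isotopy by its smooth type.

A finite union of $a$-fibers is the link of a weighted homogeneous curve singularity. It is thus the binding of an open book supporting the standard contact structure, and it satisfies the hypothesis above. The link $\widetilde{\mathcal L}$ has the same smooth type. It also has the same self-linking number, because this number is the sum of the self-linking numbers of the components and of twice their pairwise linking numbers. So the two links are transversely isotopic. \qed

\section{Proof of Corollaries \ref{cor:hopf} and \ref{cor:section}}\label{sec:cor}

\subsection{Proof of Corollary \ref{cor:hopf}}

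Let $a$ be the class with $g=e^{i\theta}$, where $\theta=2\pi/p$. It is positive, and the $a$-fibers are the Hopf fibers. We claim that every systole of $\partial K$ is the lift of an $a$-minimal orbit. Akopyan and Karasev \cite{AK} showed that some systole is symmetric, and the argument below follows theirs.

The non-zero elements of $\M$ are $p$-periodic, so a systole $y$ has period $T\leq p$. Put $z_k=y(kT/p)$ for $k\in\Z_p$, and expand $z_k=\sum_{m=1}^pc_me^{imk\theta}$. By \eqref{eq:D},
\[
\sum_{k\in\Z_p}D(z_k,z_{k+1})=p\sum_{m=1}^p|c_m|^2\,\frac{\cos((m-\frac12)\theta)-\cos(\theta/2)}{\sin(\theta/2)}\leq0 .
\]
By Lemma \ref{lem:arc}, each term on the left is non-negative, and hence each is zero. The equality case of the lemma gives $y\in\M$, which proves the claim.

Theorem \ref{thm:link} now shows that any finite union of systoles is a Hopf link. In particular, every systole is unknotted with self-linking number $-1$, and any two systoles link once. Strictly convex forms are dynamically convex \cite{HWZ}, so every systole bounds a disk-like global surface of section by \cite{Hr}. Any other closed orbit crosses this disk as many times as it links the boundary. \qed

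\subsection{Proof of Corollary \ref{cor:section}}

We use the following result of Hryniewicz and Salom\~ao \cite{HS}. Consider a dynamically convex contact form on $L(p,q)$ and a simple closed orbit which is $p$-unknotted and has rational self-linking number $-1/p$. Then this orbit is the binding of a rational open book whose pages are disk-like global surfaces of section. The images of the two coordinate circles of $S^3$ are $p$-unknotted. The rational self-linking number of such a knot is $1/p$ times the self-linking number of its preimage in $S^3$.

Let $\ga$ be the simple orbit underlying an $a$-minimal orbit. It is elliptic, since one of its iterates is. By Theorem \ref{thm:link}, it is isotopic to an $a$-fiber, whose preimage is
\[
\{(e^{i\tau}v_1,e^{iq\tau}v_2):\ \tau\in\R\}
\]
for some $(v_1,v_2)\in S^3$. The preimage of $\ga$ has the same self-linking number as this curve.

If $v_1=0$, the curve is a coordinate circle. Otherwise, shrinking $v_2$ to zero gives an equivariant transverse isotopy to the other coordinate circle. In both cases $\ga$ is $p$-unknotted and its preimage has self-linking number $-1$. So the result quoted above applies. \qed

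\section{Proof of Theorem \ref{thm:odd}}\label{sec:odd}

Place the origin inside the domain, and rescale $H$ so that the systoles have period one. Let $\M_0$ be the set of $1$-periodic solutions of $\dot y=i\nabla H(y)$, including zero. For a $1$-periodic $u$ with zero mean, define $q(u)$ and $\Psi(u)$ as before, using any primitive of $iu$. By Clarke's principle \cite{Cl,Ek}, we have $\Psi\geq0$, and the zeros of $\Psi$ are the loops $\nabla H(y)$ with $y\in\M_0$.

\begin{lemma}\label{lem:chord}
For every $T\in(0,1)$, the map $y\mapsto y(T)-y(0)$ is injective on $\M_0$.
\end{lemma}

\begin{proof}
Suppose that $y$ and $y'$ have the same image. Define $u$, $u'$, $\delta_1$ and $\delta_2$ as in the proof of Proposition \ref{prop:admissible}, for the interval $[0,T]$. Both $\delta_1$ and $\delta_2$ have zero mean, and a primitive of $\delta_1$ is constant on the support of $\delta_2$. Hence $q(\delta_1,\delta_2)=0$.

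By \eqref{eq:exchange}, $\Psi(u'+\delta_1)=0$. So $u'+\delta_1=\nabla H(y'')$ for some $y''\in\M_0$. This orbit agrees with $y$ on $[0,T]$ and with $y'$ on $[T,1]$. Therefore $y(T)=y'(T)$, and $y=y'$.
\end{proof}

Let $w,w':\R/\Z\to\C^2\setminus\{0\}$ be loops with disjoint radial projections. Up to sign, the linking number of these projections is the degree of the map
\begin{equation}\label{eq:join}
S^3\to\C^2\setminus\{0\},\qquad (\cos\tau\,e^{2\pi it},\sin\tau\,e^{2\pi is})\mapsto\cos\tau\,w(t)-\sin\tau\,w'(s),
\end{equation}
where $\tau\in[0,\pi/2]$. We now deform two distinct systoles $y,y'$ through such pairs of loops, in three steps.

First apply the maps $z\mapsto(1-r)z+r\nabla H(z)$, $r\in[0,1]$. They are homogeneous and strictly monotone, so they keep distinct rays distinct. Next, multiply by $e^{i\pi r/2}$, $r\in[0,1]$. At this point the pair has become $(\dot y,\dot y')$. Finally, use
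\[
w_T(t)=\frac{y(t+T)-y(t)}{T},\qquad w'_T(s)=\frac{y'(s+T)-y'(s)}{T},\qquad 0<T\leq1/2 .
\]
The set $\M_0$ contains zero and is invariant under time shifts and positive scalings. By Lemma \ref{lem:chord}, these loops therefore avoid the origin and have disjoint radial projections.

For $T=1/2$ we have $w_T(t+\frac12)=-w_T(t)$, and the same holds for $w'_T$. Then the map \eqref{eq:join} is odd, and it has odd degree by Borsuk's theorem. Hence $\lk(y,y')$ is odd. \qed

\end{document}
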